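\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbf C}
\newcommand{\ol}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Bloch--Kato reciprocity for Carlitz tensor powers]{The Bloch--Kato reciprocity law for tensor powers of the Carlitz module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Kummer pairing of every tensor power of the Carlitz module, at every finite prime, in terms of Coleman's power series. This gives the function field analogues of the explicit reciprocity laws of Bloch--Kato and of Kato.
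\end{abstract}

\maketitle

\section{Introduction}

Bloch and Kato proved that the $k$-th Coates--Wiles homomorphism, defined by differentiating Coleman's power series, is given by their exponential map for $\mathbb Q_p(k)$ \cite[Theorem 2.1]{bk}. Kato \cite[chapter II]{kato} extended this to all layers of a Lubin--Tate tower; the case $k=1$ is the law of Wiles \cite{wiles}. Proofs based on residue formulas are due to Fontaine \cite{fon} and to Schneider and Venjakob \cite{sv}. These laws are what connects cyclotomic units with zeta values in all weights.

Over function fields the role of $\Z_p(k)$ is played by the $k$-th tensor power of the Carlitz module, a $k$-dimensional module introduced by Anderson and Thakur \cite{at}. For $k=1$ the reciprocity law is due to Angl\`es \cite{ang}. It was extended to rank 1 Drinfeld modules by Bars and Longhi \cite{bl}, and to further formal Drinfeld modules in \cite{ala,ao}. Coates--Wiles homomorphisms of all weights were defined in this setting by Bandini, Bars and Longhi \cite{bbl}, who evaluated them on cyclotomic units. As far as we know, their relation to the Kummer theory of the tensor powers has remained open for every $k\geq2$. A first difficulty is that the Lie algebra has dimension $k$, whereas the tangent space of $\mathbb Q_p(k)$ is a line, so it is not clear in advance which point a Coates--Wiles homomorphism should correspond to.\\

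Here we settle this question. Let $K=\F_q((\pi))$, let $K_m$ be the $m$-th layer of the Carlitz tower, and identify the Lie algebra of the $k$-th tensor power over $K_m$ with $K_m[[z-\pi]]/(z-\pi)^k$. For $c\in K_m$ let $\wt c$ be the Taylor series of $c$ obtained by moving $\pi$ to $z$, and put
$$\eta:=\prod_{i\geq1}\frac{z-\pi^{q^i}}{z-z^{q^i}}\,.$$
We show that the Kummer pairing of the vector $\wt c\,\eta^{-k}$ with a norm-coherent sequence $u$ is
$$\pi^{-mk}\Tr_{K_m/K}\big(c\,\delta_{k,m}(u)\big),$$
with $z$ written for $\pi$, where $\delta_{k,m}$ is the Coates--Wiles homomorphism of level $m$. We also compute the pairing in the remaining directions, which have no counterpart in characteristic $0$, by a limit formula with an explicit error term (Theorem \ref{law}). There is no restriction on $k$, $q$ or the prime. For the system of Carlitz torsion points the result is a partial zeta value (Corollary \ref{zeta}). Anderson modules of higher rank are not treated.

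The plan of passing through an Artin--Schreier residue formula is that of \cite{fon,sv}, and Proposition \ref{residue} is the equal characteristic form of the Schmid--Witt formula of \cite{sv}. The main additional steps are Lemma \ref{period}, Proposition \ref{kummer} and Lemma \ref{approx}.\\

The paper is organized as follows. In \S\ref{setting} we fix the tower and describe the tensor powers and their logarithms. In \S\ref{coleman} we derive the residue formula from Coleman's theorems and compute a period. In \S\ref{rec} we define the Kummer and analytic pairings, compare them, and specialize to a prime of a polynomial ring.

\section{Setting}\label{setting}

Let $q$ be a power of a prime $p$ and $K=\F_q((\pi))$, with ring of integers $\ol_K$. Let $\C$ be the completion of an algebraic closure of $K$, with valuation $v$ normalized by $v(\pi)=1$. We fix an integer $k\geq1$.

\subsection{The tower} Put $\Phi(x):=\pi x+x^q$ and let $\Phi^m$ denote its $m$-th iterate. The logarithm
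$$\lambda(x):=\sum_{i\geq0}\frac{x^{q^i}}{(\pi-\pi^q)\cdots(\pi-\pi^{q^i})}$$
satisfies $\lambda\circ\Phi=\pi\lambda$. We write $e$ for its inverse under composition; both series are additive and have derivative $1$.

Choose $\omega_0=0$, $\omega_1\neq0$, $\omega_2,\dots$ with $\Phi(\omega_{n+1})=\omega_n$. For $n\geq1$ the field $K_n:=K(\omega_n)$ is Galois and totally ramified of degree $q^{n-1}(q-1)$ over $K$. Its ring of integers is $\ol_n=\F_q[[\omega_n]]$, with maximal ideal $\m_n$. The minimal polynomial of $\omega_n$ is
$$D_n(x):=\pi+\Phi^{n-1}(x)^{q-1}.$$
We write $\Tr_n$ for the trace from $K_n$ to $K$.

Let $H$ be the absolute Galois group of $\bigcup K_n$ and $L:=\C^H$. This is a complete perfect field; its valuation ring and maximal ideal are denoted by $\ol_L$ and $\m_L$. Since $\omega_{n+1}^q\equiv\omega_n\bmod\pi$, the limits
$$\varpi_m:=\lim_{j\to\infty}\omega_{m+j}^{q^j}\in\m_L\qquad(m\geq0)$$
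exist, and they satisfy $\varpi_{m+1}^q=\varpi_m$ and $\varpi_m\equiv\omega_m\bmod\pi$. The element $\varpi:=\varpi_0$ has valuation $q/(q-1)$.

\subsection{The coefficient variable} Let $z$ be an indeterminate and $s:=z-\pi$. For $f=\sum f_jz^j\in\C[[z]]$ and $i\in\Z$ put $f^{(i)}:=\sum f_j^{q^i}z^j$. The ring
$$R:=\ol_L[[z]]=\ol_L[[s]]$$
is contained both in $L[[z]]$ and in $L[[s]]$; twists always refer to the expansion in $z$. We use two ideals of $R$: the kernel $\m_L[[z]]$ of reduction of the coefficients, and the smaller ideal $R^0:=\bigcup_{c\in\m_L}cR$.

The substitution $c(\pi)\mapsto c(z)$ identifies $K$ with $\F_q((z))\subset K[[s]]$. By Hensel's lemma it extends uniquely to a ring homomorphism
$$K_n\longrightarrow K_n[[s]],\qquad c\mapsto\wt c,$$
with $\wt c\equiv c\bmod s$. A tilde on a polynomial or a series means that this map is applied to its coefficients.

The ring $V_k:=L[[s]]/(s^k)$ is complete with respect to
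$$w\Big(\sum_{l<k}c_ls^l\Big):=\min_l\,\big(v(c_l)+l\big).$$
We have $w(\xi\xi')\geq w(\xi)+w(\xi')$, and $w\geq0$ on $R$. If $v(c)=1$, then $(1+s/c)^{\pm1}$ have $w=0$. Hence multiplication by $z$, or by $z-\pi^{q^j}$ with $j\geq1$, raises $w$ by exactly $1$, and $w(\wt c\,\xi)=v(c)+w(\xi)$ for $c\in K^*$.

Finally, define
$$\omega:=\sum_{i\geq0}\omega_{i+1}z^i\in R,\qquad \Omega:=\omega^{(1)}=s\,\omega,$$
$$\eta:=\prod_{i\geq1}\frac{z-\pi^{q^i}}{z-z^{q^i}}=\prod_{i\geq1}\Big(1+\frac{s^{q^i}}{z-z^{q^i}}\Big)\in1+s^qK[[s]].$$
Then $w(\eta^{\pm1})=0$. Moreover $w(\omega/\omega_1-1)>0$, so $\omega$ is a unit of $V_k$ and $w(\omega^{-1})=-v(\omega_1)\geq-1$.

\subsection{The tensor powers}\label{tensor} Following \cite{at}, let $E_k$ be the group $\mathbb G_a^k$ on which $z$ acts by
$$\Phi_k(a_1,\dots,a_k):=(\pi a_1+a_2,\ \dots,\ \pi a_{k-1}+a_k,\ \pi a_k+a_1^q).$$
To a point $a$ we attach the polynomial $a(z):=\sum_ja_js^{k-j}$. Then
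\begin{equation}\label{action}
(\Phi_ka)(z)=z\,a(z)+a_1^q-s^ka_1 .
\end{equation}
For $b\in R^0$ put
$$\Lambda(b):=\sum_{i\geq0}\frac{b^{(i)}}{\big((z-\pi^q)\cdots(z-\pi^{q^i})\big)^k}\in V_k .$$
If $b\in cR$, the $i$-th term has $w\geq q^iv(c)-ki$, so the series converges. The map $\Lambda$ is $\F_q[[z]]$-linear, and by telescoping $\Lambda(B^{(1)}-s^kB)=0$ for all $B\in R^0$.

Set $\log_k(a):=\Lambda(a(z))$ for $a\in\m_L^k$. This map is given by $\F_q$-linear power series over $K$ and is tangent to the identity. By (\ref{action}), $\log_k(\Phi_ka)=z\log_k(a)$. Thus it is the logarithm of $E_k$, and $V_k$ is the Lie algebra of $E_k$ over $L$.

\begin{lem}\label{kernel} If $b\in R^0$ and $\Lambda(b)=0$, then $z^jb=B^{(1)}-s^kB$ for some $j\geq0$ and some $B\in R^0$.
\end{lem}

\begin{proof} Write $\sim$ for congruence modulo the $\F_q[[z]]$-module of all $B^{(1)}-s^kB$ with $B\in R^0$. Suppose $b\in cR$ with $c\in\m_L$. Dividing repeatedly by $s^k$, write
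$$b=r_0+s^kb_1,\qquad b_i^{(1)}=r_i+s^kb_{i+1}\quad(i\geq1),$$
where $r_i$ is a polynomial of degree $<k$ and $r_i,b_{i+1}\in c^{q^i}R$. With $B:=\sum_{i\geq1}b_i$ we get $b=\sum r_i+s^kB-B^{(1)}$. So $b\sim a(z)$ for a point $a\in\m_L^k$ with $\log_k(a)=0$, and (\ref{action}) gives $z^jb\sim(\Phi_k^ja)(z)$. It remains to see that $\Phi_k^ja=0$ for large $j$.

For a point $a'\in\m_L^k$ let $\mu$ be the least valuation of its coordinates. Applying $\Phi_k$ does not decrease $\mu$, and applying $\Phi_k^k$ raises it to at least $\min(\mu+1,q\mu)$. Hence $\Phi_k^ja\to0$. On the other hand, suppose $2k\leq\mu<\infty$. Then the term $i=0$ of $\log_k(a')$ has $w\leq\mu+k-1$, while the others have
\begin{equation}\label{contract}
w\geq q^i\mu-ki\geq\mu+i(\mu-k)\geq\mu+k .
\end{equation}
So $\log_k(a')\neq0$, and the claim follows.
\end{proof}

By (\ref{contract}), on $(\pi^{2k}\ol_n)^k$ the logarithm is the identity plus an additive contraction. Therefore every element of $K_n[[s]]/(s^k)$ becomes the logarithm of a point of $\m_n^k$ after multiplication by a power of $z$.

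\subsection{Local class field theory} Let $U:=\varprojlim K_n^*$, the limit being taken under the norms. We normalize norm residue symbols so that uniformizers act as the arithmetic Frobenius on unramified extensions. The symbols of the components of $u=(u_n)\in U$ then define an element $\sigma_u\in H^{ab}$.

For $B\in L[[z]]$ choose $Y\in\C[[z]]$ with $Y^{(1)}-Y=B$, and put
$$\{B,u\}:=\sigma_uY-Y\in\F_q[[z]].$$
This symbol is $\F_q[[z]]$-linear in $B$ and is computed coefficient by coefficient.

\begin{lem}\label{symbol} Let $u\in U$.
\begin{enumerate}
\item $\{B^{(1)},u\}=\{B,u\}$ for all $B\in L[[z]]$.
\item $\{B,u\}=0$ for $B\in\m_L[[z]]$.
\item (Schmid) $\{b,u\}=\Res_{K_n}(b\,du_n/u_n)$ for $b\in K_n$.
\end{enumerate}
\end{lem}

\begin{proof} For (1), the symbol of $B^{(1)}-B$ can be computed with $Y=B$, which is fixed by $H$. For (2), take $Y=-\sum_{i\geq0}B^{(i)}$, which converges coefficientwise in $L[[z]]$.

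For (3), let $Y^q-Y=b$ and $c\in\F_q$. Then $Y_c:=\sum_{p^i<q}(cY)^{p^i}$ satisfies $Y_c^p-Y_c=cb$. Schmid's formula \cite[XIV, \S5]{serre} states that
$$\sigma_uY_c-Y_c=\Tr_{\F_q/\F_p}\Res_{K_n}(cb\,du_n/u_n).$$
The left side equals $\Tr_{\F_q/\F_p}(c\{b,u\})$, and $c$ is arbitrary.
\end{proof}

\section{Coleman's formalism}\label{coleman}

\subsection{Coleman's theorems} The norm operator $\n$ on $\ol_K((x))^*$ is characterized by
$$(\n g)\circ\Phi=\prod_{\Phi(\zeta)=0}g(x+\zeta).$$
We need the following results from \cite{col}. Proofs in characteristic $p$ are given in \cite[\S3.2]{bl}.

\begin{thm}[Coleman]\label{col} \ \begin{enumerate}
\item If $g\in1+\pi^i\ol_K[[x]]$ with $i\geq1$, then $\n g\in1+\pi^{i+1}\ol_K[[x]]$.
\item For $u\in U$ there is a unique $g_u\in\ol_K((x))^*$ with $g_u(\omega_n)=u_n$ for all $n\geq1$. It satisfies $\n g_u=g_u$.
\end{enumerate}
\end{thm}

Let $\bar g_u\in\F_q((x))^*$ be the reduction of $g_u$ modulo $\pi$, regarded again as an element of $\ol_K((x))^*$. Applying (1) to $g_u/\bar g_u$ gives
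\begin{equation}\label{cong}
g_u/\n^n\bar g_u\in1+\pi^{n+1}\ol_K[[x]].
\end{equation}

Write $\dlog g:=g'/g$, the derivative being taken in $x$. The Coates--Wiles homomorphisms $\delta_j:U\to K$ and $\delta_{j,m}:U\to K_m$ ($m\geq1$) are defined by
$$(\dlog g_u)(e(y))=\sum_{j\geq0}\delta_j(u)y^{j-1},\qquad(\dlog g_u)(\omega_m+e(y))=\sum_{j\geq1}\delta_{j,m}(u)y^{j-1}.$$
The equality $\n g_u=g_u$ yields $\sum_{\Phi(\zeta)=0}(\dlog g_u)(\zeta+e(y))=\pi(\dlog g_u)(e(\pi y))$. Hence
\begin{equation}\label{euler}
\Tr_1\delta_{k,1}(u)=(\pi^k-1)\,\delta_k(u).
\end{equation}

\subsection{Residues} Let $\A:=\F_q((x))[[\pi]]$ be the $\pi$-adic completion of $\ol_K((x))$, and let $\Res:\A\to\ol_K$ take the coefficient of $x^{-1}$. Distinguished polynomials are units of $\A$. In particular $h\mapsto h\circ\Phi$ is an endomorphism of $\A$.

\begin{lem}\label{res} \ \begin{enumerate}
\item Let $h_0\in\ol_K[[x]]$ and let $D$ be a distinguished polynomial. Then $\Res(h_0/D)$ is the sum of the residues of $(h_0/D)\,dx$ at the zeroes of $D$.
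\item For $h\in\A$ and $g\in\ol_K((x))^*$ one has $\Res\big((h\circ\Phi)\dlog g\big)=\Res(h\dlog\n g)$.
\end{enumerate}
\end{lem}

\begin{proof} (1) By Weierstrass division we may assume that $h_0$ is a polynomial of degree less than $\deg D$. The expansion of $h_0/D$ in $\A$ is then its expansion at $x=\infty$, and the residue theorem applies.

(2) By continuity we may take $h\in\ol_K((x))$. By (1) and the additivity of $\Phi$, the left side is
$$\sum_{\Phi(\zeta)=0}\Res_{x=0}\,h(\Phi(x))\,(\dlog g)(x+\zeta)\,dx=\Res_{x=0}\,(h\dlog\n g)(\Phi(x))\,d\Phi(x).$$
Since $\Phi$ is a local coordinate at $0$ over $K$, this equals the right side.
\end{proof}

\subsection{A lift of the tower} Let $\wt\Phi(x)=zx+x^q$. It transforms a congruence modulo $z^i$ in $R$, with $i\geq1$, into a congruence modulo $z^{i+1}$. Since $\wt\Phi(\varpi_{n+1})\equiv\varpi_n\bmod z$, there is an element $X\in\m_L[[z]]$ with
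\begin{equation}\label{X}
X\equiv\wt\Phi^n(\varpi_n)\bmod z^{n+1}R\qquad(n\geq0).
\end{equation}
It satisfies $X^{(1)}=\wt\Phi(X)$. Put $X_m:=X^{(-m)}$, so that $\wt\Phi(X_{m+1})=X_m$.

\begin{lem}\label{lift} We have $X_m\equiv\omega_m\bmod sR$ for $m\geq0$, and $\wt D_m(X_m)\in sR^*$ for $m\geq1$.
\end{lem}

\begin{proof} The value of $X_m$ at $z=\pi$ is $\lim_n\Phi^n(\varpi_{m+n})$. From $\varpi_{m+n}\equiv\omega_{m+n}\bmod\pi$ we get $\Phi^n(\varpi_{m+n})\equiv\omega_m\bmod\pi^{n+1}$, which proves the first claim.

Consequently $\wt D_m(X_m)=z+X_1^{q-1}$ vanishes at $z=\pi$, so it equals $s\varepsilon$ with $\varepsilon\in R$. At $z=0$ this reads $\varpi_1^{q-1}=-\pi\varepsilon(0)$. As $v(\varpi_1)=1/(q-1)$, the series $\varepsilon$ is a unit.
\end{proof}

The constant term $\varpi_m$ of $X_m$ is nonzero and lies in $\m_L$. Therefore $h\mapsto\wt h(X_m)$ is a well defined ring homomorphism $\A\to L[[z]]$.

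\begin{prop}\label{residue} For $h\in\A$, $u\in U$ and $m\geq0$,
$$\{\wt h(X_m),u\}=\big(\Res(h\dlog g_u)\big)^{\sim}.$$
\end{prop}

\begin{proof} We first show that for $\beta\in\F_q((x))$
\begin{equation}\label{modz}
\{\beta(\varpi),u\}=\Res(\beta\dlog\bar g_u).
\end{equation}
Let $d\geq0$ bound the order of the pole of $\beta$. For large $n$,
$$v\big(\beta(\varpi_n)-\beta(\omega_n)\big)\geq1-(d+1)v(\omega_n)>0 .$$
By Lemma \ref{symbol} we then have
$$\{\beta(\varpi),u\}=\{\beta(\varpi_n),u\}=\{\beta(\omega_n),u\}=\Res_{K_n}\big(\beta(\omega_n)\,du_n/u_n\big).$$
Now $u_n/\bar g_u(\omega_n)\in1+\pi\ol_n$, and the logarithmic differential of such a unit vanishes to order at least $[K_n:K]-1$. This is at least $d$ for large $n$, which proves (\ref{modz}).

By Lemma \ref{symbol}(1), the symbol in the proposition equals $\{\wt h(X^{(n)}),u\}$ for every $n\geq0$. By (\ref{X}), $X^{(n)}\equiv\wt\Phi^n(\varpi)\bmod z^{n+1}$. Write $h\circ\Phi^n=\sum\beta_i(x)\pi^i$ and apply (\ref{modz}) to each $\beta_i$. Modulo $z^{n+1}$ this gives
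\begin{align*}
\{\wt h(X_m),u\}&\equiv\big(\Res((h\circ\Phi^n)\dlog\bar g_u)\big)^\sim\\
&=\big(\Res(h\dlog\n^n\bar g_u)\big)^\sim\equiv\big(\Res(h\dlog g_u)\big)^\sim,
\end{align*}
by Lemma \ref{res}(2) and (\ref{cong}). Let $n$ tend to infinity.
\end{proof}

Since $X\in sR$, the series $\wt\lambda(X)\in sL[[s]]$ is defined. It plays the part of Fontaine's period $t$. We now compare it with $\Omega$; the two-sided series used in the proof is familiar from Hodge--Pink theory (see \cite{hartl}).

\begin{lem}\label{period} For every $m\geq1$ we have, in $L[[s]]$,
$$z^m\,\wt\lambda(X_m-\wt\omega_m)=\wt\lambda(X)=\eta\,\Omega .$$
\end{lem}

\begin{proof} The first equality holds because $X_m-\wt\omega_m\in sL[[s]]$ and $\wt\Phi^m(X_m-\wt\omega_m)=X$. It suffices to prove the second in $V_k$, since $k$ is arbitrary. The series
$$S:=\sum_{i\in\Z}\varpi^{q^i}z^{-i}$$
converges in $V_k$, as its $i$-th term has $w=q^iv(\varpi)-i$.

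On the set $\{w>0\}$ the series $\wt\lambda$ defines a continuous function, and $\wt\lambda\circ\wt\Phi=z\wt\lambda$. So (\ref{X}) gives
$$\wt\lambda(X)=\lim_nz^n\wt\lambda(\varpi_n)=\lim_n\sum_{i\geq-n}\frac{\varpi^{q^i}z^{-i}}{\prod_{j=1}^{i+n}(1-z^{q^j-1})}=S\prod_{j\geq1}(1-z^{q^j-1})^{-1}.$$
On the other hand, iterating $\omega^{(1)}=(z-\pi)\omega$ gives
$$\Omega\prod_{j=1}^n\Big(1-\frac{\pi^{q^j}}z\Big)=z^{-n}\omega^{(n+1)}=\sum_{i\leq n}\omega_{n+1-i}^{q^{n+1}}\,z^{-i}.$$
The coefficient of $z^{-i}$ on the right has valuation $q^iv(\varpi)$, and it tends to $\varpi^{q^i}$ as $n\to\infty$. Hence $S=\Omega\prod_{j\geq1}(1-\pi^{q^j}/z)$. Combining the two formulas proves the lemma.
\end{proof}

\section{The explicit reciprocity law}\label{rec}

\subsection{The Kummer pairing} Let $a\in\m_n^k$. Choose points $\alpha_0=a,\alpha_1,\alpha_2,\dots$ of $E_k(\C)$ with $\Phi_k(\alpha_{i+1})=\alpha_i$, and let $f_j\in\C[[z]]$ be the $j$-th coordinate of $\sum_{i\geq0}\alpha_{i+1}z^i$. The division equations are equivalent to
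$$f_{j+1}=sf_j+a_j\quad(j<k),\qquad f_1^{(1)}=sf_k+a_k .$$
Thus division sequences of $a$ correspond bijectively, and compatibly with the Galois action, to the solutions $f=f_1$ of
\begin{equation}\label{division}
f^{(1)}=s^kf+a(z).
\end{equation}
For $a=0$ this identifies the Tate module of $E_k$ with $\F_q[[z]]\,\omega^k$. The Kummer pairing $(\ ,\ ):\m_n^k\times U\to\F_q[[z]]$ is defined by
$$\sigma_uf-f=(a,u)\,\omega^k .$$
Modulo $z^n$ it is the usual pairing of level $n$, which records the action of the norm residue symbol of $u_n$ on $\alpha_n$. Dividing (\ref{division}) by $\Omega^k$, we see that
$$(a,u)=\{a(z)/\Omega^k,u\}.$$

We now transfer this pairing to the Lie algebra. For $\xi\in V_k$ choose $j\in\Z$ and $B\in\m_L[[z]]$ with $B\omega^k=z^j\xi$ in $V_k$, and put
$$\langle\xi,u\rangle:=z^{-j}\{B/s^k,u\}\in\F_q((z)).$$
Here $s$ is inverted in $L[[z]]$. For a given $j$, two choices of $B$ differ by an element of $s^k\m_L[[z]]$. So by Lemma \ref{symbol}(2) the value is well defined, and it is $\F_q((z))$-linear in $\xi$. As soon as $w(z^j\xi\omega^{-k})>k-1$, we can take for $B$ a polynomial of degree $<k$. For $\xi\neq0$ this holds with $j=k-\lceil w(\xi\omega^{-k})\rceil$, whence
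\begin{equation}\label{bound}
\operatorname{ord}_z\langle\xi,u\rangle\geq w(\xi)-2k .
\end{equation}

\begin{prop}\label{kummer} For $b\in R^0$ and $u\in U$ we have $\{b/\Omega^k,u\}=\langle\Lambda(b),u\rangle$. In particular
$$(a,u)=\langle\log_k(a),u\rangle .$$
\end{prop}

\begin{proof} Choose $j\geq0$ and a polynomial $B\in\m_L[z]$ with $B\omega^k=z^j\Lambda(b)$ in $V_k$. Then $B\omega^k\in R^0$. For $i\geq1$ the series $\omega^{(i)}$ is divisible by $s$, so only the first term of $\Lambda(B\omega^k)$ survives. It follows that $\Lambda(z^jb-B\omega^k)=0$. By Lemma \ref{kernel} there are $j'\geq0$ and $B'\in R^0$ with
$$z^{j'}\Big(z^j\frac b{\Omega^k}-\frac B{s^k}\Big)=\Big(\frac{B'}{\omega^k}\Big)^{(1)}-\frac{B'}{\omega^k}\,.$$
The symbol of the right side is zero. Hence $z^j\{b/\Omega^k,u\}=\{B/s^k,u\}$.
\end{proof}

\subsection{The analytic pairing} For $m\geq1$, $f\in\ol_K[[x]][1/\pi]$ and $u\in U$ define
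$$[f,u]_m:=\pi^{-mk}\,\Tr_m\Res_{y=0}\Big((f\dlog g_u)(\omega_m+e(y))\,\frac{dy}{y^k}\Big)\in K .$$

\begin{prop}\label{analytic} With this notation,
$$\langle\eta^{-k}\wt f(X_m),u\rangle=[f,u]_m^{\,\sim}\,.$$
\end{prop}

\begin{proof} By Lemma \ref{lift}, both sides depend only on $f$ modulo $D_m^k$, so we may assume $f\in K[x]$. Take the polar part at $x=\omega_m$ of
$$\pi^{-mk}f(x)\,\lambda(x-\omega_m)^{-k}\in K_m((x-\omega_m)).$$
Sum its conjugates over $K$, and subtract a constant so that the result vanishes at $x=0$. This gives a rational function $h=h_0/D_m^k$ with $h_0\in xK[x]$. After multiplying $f$ by a power of $\pi$ we may assume $h_0\in x\ol_K[x]$, so that $h\in\A$. We evaluate both sides of Proposition \ref{residue} for this $h$.

By Lemma \ref{lift}, $\wt h(X_m)=B/s^k$ with $B\in X_mR\subset\m_L[[z]]$. Thus $\{\wt h(X_m),u\}=\langle B\omega^k,u\rangle$. By the choice of $h$ and Lemma \ref{period}, in $L((s))$ we have
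$$B/s^k\equiv z^{-mk}\,\wt f(X_m)\,\wt\lambda(X_m-\wt\omega_m)^{-k}=\wt f(X_m)\,(\eta\Omega)^{-k}\pmod{L[[s]]}.$$
Multiplying by $\Omega^k=s^k\omega^k$ gives $B\omega^k=\eta^{-k}\wt f(X_m)$ in $V_k$.

On the other side, $\dlog g_u\in x^{-1}\ol_K[[x]]$, so $h_0\dlog g_u\in\ol_K[[x]]$. By Lemma \ref{res}(1),
$$\Res(h\dlog g_u)=\Tr_m\Res_{x=\omega_m}\big(\pi^{-mk}f(x)\,\lambda(x-\omega_m)^{-k}\dlog g_u(x)\,dx\big).$$
The substitution $x=\omega_m+e(y)$, for which $dx=dy$, turns this into $[f,u]_m$.
\end{proof}

To apply this to an arbitrary point we must approximate its logarithm by values at $X_m$. For $m\geq n\geq1$ and $b\in\ol_n$, let $b_m\in\F_q[[x]]$ be the expansion of $b$ in the uniformizer of $K_m$, so that $b=b_m(\omega_m)$.

\begin{lem}\label{approx} We have $w\big(b_m(X_m)-b\big)\geq m-n+1$.
\end{lem}

\begin{proof} Let $\rho:\ol_m\to R$ be the continuous $\F_q$-algebra homomorphism with $\rho(\omega_m)=X_m$, so that $\rho(b)=b_m(X_m)$. Put
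$$\Delta_i:=\rho(\omega_i)-\omega_i\quad(1\leq i\leq m),\qquad\Delta:=\rho(\pi)-\pi .$$
By Lemma \ref{lift} these elements lie in $sR$. Hence they have $w\geq1$, and so does $\rho(\pi)$. The relation $\omega_i=\pi\omega_{i+1}+\omega_{i+1}^q$ gives
$$\Delta_i=\rho(\pi)\Delta_{i+1}+\Delta_{i+1}^q+\omega_{i+1}\Delta .$$
By descending induction on $i$,
$$w(\Delta_i)\geq\min\big(m-i+1,\ w(\Delta)+v(\omega_m)\big).$$
Since $\pi=-\omega_1^{q-1}$, we also have $w(\Delta)\geq w(\Delta_1)$. As $v(\omega_m)>0$, the case $i=1$ forces $w(\Delta)\geq m$. Therefore $w(\Delta_n)\geq m-n+1$. Finally $b\in\F_q[[\omega_n]]$, so $\rho(b)-b\in\Delta_nR$.
\end{proof}

\subsection{The reciprocity law} Every element of $K_n[[s]]/(s^k)$ has integral coefficients after multiplication by a power of $z$. It can therefore be written as a finite sum $\sum_j\wt c_j\,b_j$ with $c_j\in K$ and $b_j\in\ol_n$.

\begin{thm}\label{law} Let $u\in U$.
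\begin{enumerate}
\item For $m\geq1$ and $c\in K_m$,
$$\langle\wt c\,\eta^{-k},u\rangle=\Big(\pi^{-mk}\Tr_m\big(c\,\delta_{k,m}(u)\big)\Big)^{\sim}.$$
\item For $c\in K$,
$$\langle\wt c\,\eta^{-k},u\rangle=\Big((1-\pi^{-k})\,c\,\delta_k(u)\Big)^{\sim}.$$
\item Let $a\in\m_n^k$ be any point. Write $\eta^k\log_k(a)=\sum_j\wt c_j\,b_j$ as above, and put $\gamma:=\min_jv(c_j)$ and $f_m:=\sum_jc_j\,(b_j)_m(x)$ for $m\geq n$. Then
$$\operatorname{ord}_z\big((a,u)-[f_m,u]_m^{\,\sim}\big)\geq m-n+1-2k+\gamma .$$
In particular $(a,u)=\lim_m\,[f_m,u]_m^{\,\sim}$.
\end{enumerate}
\end{thm}

\begin{proof} (1) Since $D_m$ is separable, there is $f\in K[x]$ with $f\equiv c\bmod(x-\omega_m)^k$. Then $\wt f(X_m)=\wt c$ in $V_k$, and $[f,u]_m=\pi^{-mk}\Tr_m(c\,\delta_{k,m}(u))$. Apply Proposition \ref{analytic}.

(2) This follows from (1) with $m=1$ and from (\ref{euler}).

(3) By Propositions \ref{kummer} and \ref{analytic}, the difference to be estimated is $\langle\xi,u\rangle$ with
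$$\xi=\eta^{-k}\sum_j\wt c_j\,\big(b_j-(b_j)_m(X_m)\big).$$
Lemma \ref{approx} gives $w(\xi)\geq\gamma+m-n+1$, and (\ref{bound}) concludes the proof.
\end{proof}

Part (1) is the analogue of Kato's law, and part (2) that of the law of Bloch and Kato. For $k=1$ every element of the Lie algebra over $K_m$ is of the form $\wt c\,\eta^{-1}$, and (1) is Wiles' formula as in \cite{ang,bl}. For general $k$, the remark at the end of \S\ref{tensor} gives the following.

\begin{cor} For all large $j$ there is a point $a\in(\pi\ol_K)^k$ with $\log_k(a)=z^j\eta^{-k}$. It satisfies
$$(a,u)=\big(\pi^j(1-\pi^{-k})\,\delta_k(u)\big)^\sim\qquad(u\in U).$$
Thus $\delta_k(u)=0$ if and only if $\sigma_u$ fixes all the $z$-power division points of $a$.
\end{cor}

\subsubsection{The law at an arbitrary prime} Let $P\in\F_r[\theta]$ be monic irreducible of degree $d$, and take for $K$ the completion of $\F_r(\theta)$ at $P$, with $\pi=P(\theta)$ and $q=r^d$. Put $t:=\wt\theta$. Then $z=P(t)$, and $\F_q[[z]]$ is the $P$-adic completion of $\F_r[t]$. The Anderson--Thakur module $C^{\otimes k}$, the polynomial $a(t)$ and the logarithm $\log_{C^{\otimes k}}$ are given by the formulas of \S\ref{tensor} with $(r,\theta,t)$ in place of $(q,\pi,z)$. If $d=1$, then $C^{\otimes k}=E_k$. The general case reduces to $E_k$ as follows.

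Write $f^{[i]}$ for the result of raising the coefficients of $f\in\C[t]$ to the power $r^i$. By the analogue of (\ref{action}), $C^{\otimes k}(\C)$ is the cokernel of the injective $\F_r[t]$-linear map $f\mapsto f^{[1]}-(t-\theta)^kf$ on $\C[t]$. Hence the $P$-division sequences of $a\in\m_n^k$ correspond to the solutions of $f^{[1]}=(t-\theta)^kf+a(t)$ in the $P$-adic completion of $\C[t]$. This completion has $d$ factors, which the twist permutes cyclically, and one of them is $\C[[z]]$. Projecting to it and iterating $d$ times gives the equivalent equation
$$f^{(1)}=N^kf+b,\qquad N:=\prod_{i<d}(t-\theta^{r^i}),\qquad b:=N^k\sum_{i<d}\frac{a(t)^{[i]}}{\big((t-\theta)\cdots(t-\theta^{r^i})\big)^k}\,.$$
Here $N$ is divisible by $s$ and $N\equiv z\bmod\pi$, so $N=s\varepsilon$ with $\varepsilon\in1+\pi\ol_K[[z]]$. Put $G:=\prod_{i\geq0}\varepsilon^{(i)}$ and $\kappa:=G^{(1)}N/(t-\theta)\in\ol_K[[z]]^*$. Using $G=\varepsilon G^{(1)}$ we find
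$$(G^kf)^{(1)}=s^kG^kf+(G^{(1)})^kb,\qquad\Lambda\big((G^{(1)})^kb\big)=\kappa^k\log_{C^{\otimes k}}(a).$$
So the $P$-adic Tate module of $C^{\otimes k}$ is generated by $(\omega/G)^k$. By Proposition \ref{kummer}, the Kummer pairing of $C^{\otimes k}$ in this basis is
$$\langle\kappa^k\log_{C^{\otimes k}}(a),u\rangle .$$
Theorem \ref{law} therefore computes it, with $\kappa^k\log_{C^{\otimes k}}$ in place of $\log_k$.

\subsubsection{Zeta values} Keep the notation above. Let $C_P$ be the Carlitz polynomial of $P$, let $e_C$ be the Carlitz exponential and let $\bar\pi$ be its period \cite[chapter 3]{goss}. Fix an embedding into $\C$ of the algebraic closure of $\F_r(\theta)$. By Lubin--Tate theory the additive series $\psi:=e_C\circ\lambda$ has coefficients in $\ol_K$ and satisfies $\psi\circ\Phi=C_P\circ\psi$. We may choose the $\omega_m$ so that $\psi(\omega_m)=e_C(\bar\pi/P^m)$. The minimal polynomial of $\psi(\omega_{m+1})$ over $K_m$ is $C_P(x)-\psi(\omega_m)$. Hence these torsion points form an element $u_C\in U$, and its Coleman series is $\psi$.

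Put
$$\zeta_m(k):=\sum_{\substack{b\in\F_r[\theta]\\ b\equiv1\bmod P^m}}b^{-k},\qquad\zeta(k):=\sum_{b\ \mathrm{monic}}b^{-k},$$
where the sums converge at the infinite place.

\begin{cor}\label{zeta} For $m\geq1$ and $c\in K_m$,
$$\langle\wt c\,\eta^{-k},u_C\rangle=(-1)^{k-1}\Big(\Tr_m\big(c\,\zeta_m(k)/\bar\pi^k\big)\Big)^{\sim}.$$
If $r-1$ divides $k$, then
$$\langle\eta^{-k},u_C\rangle=\big((1-P^{-k})\,\zeta(k)/\bar\pi^k\big)^\sim\neq0,$$
and otherwise $\langle\eta^{-k},u_C\rangle=0$.
\end{cor}

\begin{proof} Since $\psi'=1$, we have
$$(\dlog\psi)(\omega_m+e(y))=\frac1{e_C(y+\bar\pi/P^m)}=\sum_{b\equiv1\bmod P^m}\frac1{y+b\bar\pi/P^m}\,.$$
So $\delta_{k,m}(u_C)=(-1)^{k-1}P^{mk}\zeta_m(k)/\bar\pi^k$; in particular this number is algebraic and lies in $K_m$. In the same way $(\dlog\psi)(e(y))=1/e_C(y)$. As in \cite{bbl}, its expansion shows that $\delta_k(u_C)$ equals $\zeta(k)/\bar\pi^k$ if $r-1$ divides $k$, and equals $0$ otherwise. The value $\zeta(k)$ is a $1$-unit at infinity, hence nonzero. Now apply Theorem \ref{law}.
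\end{proof}

\end{document}
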